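\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\HOMs}{\mathscr{H}\!\!\mathscr{O}\!\!\mathscr{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathscr{M}}
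\newcommand{\N}{\mathscr{N}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\sh}{\mathrm{sh}}
\renewcommand{\phi}{\varphi}

\title{Hom stacks for targets with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the algebraicity of the stack of morphisms from a proper flat stack to an algebraic stack whose stabilizers need not be affine. The only obstruction is the class of a torsor under an abelian variety, taken modulo torsion. As applications we obtain explicit criteria for smooth sources and separated targets in characteristic zero, and for quotients by connected algebraic groups in every characteristic.
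\end{abstract}

\section{Introduction}

Let $S$ be an excellent scheme, $\X$ a proper flat algebraic stack over $S$, and $\Y$ an algebraic stack locally of finite type over $S$. We write $\H=\HOMs(\X,\Y)$ for the stack
\[
 \H(T)=\HOM_S(\X\times_S T,\Y).
\]
We determine when $\H$ is algebraic, with no hypothesis on the stabilizers of $\Y$.

Let $Z$ be a normal integral scheme, proper over a complete noetherian local $S$-algebra. To a formal morphism $\hat f:\hat Z\to\Y$ we attach, in Section \ref{sec:formal}, an abelian variety $A$ over the function field of $Z$ and a class
\[
 o(\hat f)\in H^1(\hat Z_{\et},A(\M))\otimes\Q .
\]
Here $\M$ is the sheaf of meromorphic functions on $\hat Z$, and $A$ is the abelian part of the generic stabilizer along $\hat f$.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\H$ is an algebraic stack in Artin's sense.
\item For every complete noetherian local $S$-algebra $R$, every formal morphism $\hat f:\hat\X_R\to\Y$ and every proper morphism $Z\to\X_R$ from a normal integral scheme, $o(\hat f|_{\hat Z})=0$.
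\end{enumerate}
It suffices to check (2) when the residue field of $R$ is of finite type over $S$ and, for each $\hat f$, on one finite family of schemes $Z$ covering $\X_R$.
\end{theorem}

If the stabilizers are affine, then $A=0$ and (2) is automatic. The next two theorems evaluate (2) in cases where $A\ne0$.

The dimension of the abelian part of an algebraic group is its \emph{abelian rank}. In characteristic zero, the stabilizers of $\Y$ have locally constant abelian rank if they are affine, and also if $\Y$ is separated. Whenever this rank is locally constant, a morphism $f$ from a smooth proper variety to $\Y$ determines an abelian scheme $A_f$ on that variety, up to isogeny, extending the abelian part of the generic stabilizer (Proposition \ref{prop:good}).

\begin{theorem}\label{thm:zero}
Suppose that $S$ is a $\Q$-scheme, that $\X=X$ is a smooth proper $S$-scheme, and that the stabilizers of $\Y$ have locally constant abelian rank. Then $\H$ is algebraic if
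\begin{equation}\label{eq:van}
 H^1(X_k,\Lie A_f)=0\quad\text{for all geometric points $f\in\H(k)$.}
\end{equation}
If $\Y$ is separated, then \eqref{eq:van} is also necessary. Condition \eqref{eq:van} always holds when the geometric fibres of $X$ are connected with finite \'etale fundamental group.
\end{theorem}

The last case includes families of rationally connected varieties and of K3 surfaces.

\begin{theorem}\label{thm:field}
Suppose that $S$ is the spectrum of an algebraically closed field $k$ and that $\X=X$ is a proper $k$-scheme. Let $P$ be the abelian part of $\Pic^0_X$. If $\H$ is algebraic, then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Y$ has affine stabilizers;
\item[(b)] $P=0$;
\item[(c)] $k$ has positive characteristic, and $P$ and the abelian parts of all geometric stabilizers of $\Y$ are supersingular.
\end{enumerate}
The converse holds if there is a torsor $\Z\to\Y$ under an abelian variety over $k$ such that $\Z$ has affine stabilizers. In particular it holds when $\Y$ is the quotient of an algebraic space by a smooth connected algebraic group.
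\end{theorem}

Aoki \cite[Theorem 1.1]{Ao} asserted that $\H$ is algebraic for every $\Y$ of finite presentation. The erratum to that paper points out that formal morphisms may fail to be algebraizable, but retains the assertion for separated $\Y$. Bhatt \cite{Bh} gave a counterexample in which $\Y$ is the classifying stack of an abelian variety.

Following work of Olsson \cite{Ol.hom} on stacks with finite diagonal, Hall and Rydh \cite[Theorem 1.2]{HR} proved algebraicity for all $\Y$ with affine stabilizers. They also showed that if $\Y$ has a non-affine stabilizer, then algebraicity fails for \emph{some} family of curves \cite[Theorem 10.4]{HR}. The extensions to non-proper sources in \cite{HP,AHR} keep the hypothesis of affine stabilizers. The theorems above treat a \emph{given} source and a target with non-affine stabilizers. We assume, as Aoki does, that the diagonal of $\Y$ is separated. Hall and Rydh do not need this, and we have not removed it.

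Tannaka duality, on which \cite{HR} rests, fails for non-affine stabilizers. We show instead that a formal morphism from a normal scheme is algebraizable as soon as it is so meromorphically. The statement is modelled on Raynaud's theorem that a torsor under an abelian scheme over a normal base is projective exactly when it has finite order \cite[XIII]{Ra1}. The proof uses formal meromorphic functions in the manner of Hironaka and Matsumura \cite{HM}, and a variant of the diagonal argument in Weil's extension theorem \cite[4.4]{BLR}. Case (c) is related to Artin's families of torsors over supersingular elliptic surfaces \cite{Ar.ss}, and its proof uses ideas of Artin and Mazur \cite{AM}.

Section \ref{sec:remark} shows that algebraicity of $\H$ cannot be tested on the fibres over $S$, even for $\X=\mathbb P^1_S$, and that the hypothesis on the rank in Theorem \ref{thm:zero} cannot be dropped.

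\subsection{Conventions and notations}

Algebraic stacks have separated and quasi-compact diagonal, as in \cite{LM}. The exception is $\H$: it is called algebraic (in Artin's sense) if it is an algebraic stack locally of finite presentation over $S$, with no separation condition.

An algebraic group is a group scheme $G$ of finite type over a field. An \emph{abelian part} of $G$ is an abelian variety which is the quotient of $G^0$ by an affine normal subgroup. It exists, is unique up to isogeny, and is zero exactly when $G$ is affine. The \emph{anti-affine part} of $G$ is the kernel of $G\to\Spec\Gamma(G,O_G)$. It is smooth, connected and commutative, has only constant functions, and surjects onto the abelian part. In positive characteristic it is semi-abelian. See \cite{Br} for these facts. The zero abelian variety counts as supersingular.

We use Popescu's theorem \cite[07GC]{SP}, that a regular homomorphism of noetherian rings is a filtered colimit of smooth ones, and the following facts.
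\begin{itemize}
\item[(G)] On a separated stack of finite type over an adic noetherian ring, completion is an equivalence on coherent sheaves with proper support \cite{Ol.proper}.
\item[(W)] A rational section of a torsor under an abelian scheme over a regular noetherian scheme is a section \cite[8.4, Corollary 6]{BLR}. Hence such a torsor has finite order.
\item[(D)] Let $I\to T$ be a separated algebraic space of finite type. The domain of definition of a rational section commutes with flat morphisms $T'\to T$ of reduced noetherian schemes. Indeed, it is the locus over which the schematic closure of the section maps isomorphically to $T$.
\end{itemize}

\section{Algebraization of formal morphisms}\label{sec:formal}

In this section $(R,\m)$ is a complete noetherian local ring, and a subscript $n$ denotes reduction modulo $\m^{n+1}$. Our sources are quasi-compact, so we may assume that $\Y$ is of finite type over $R$. We fix a smooth surjection $U\to\Y$ with $U$ affine.

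\subsection{Definitions and statements}

A \emph{formal morphism} $\hat\Z\to\Y$ is an object of $\varprojlim\HOM_R(\Z_n,\Y)$. It is \emph{algebraizable} if it is isomorphic to the completion of a morphism $\Z\to\Y$.

\begin{lemma}\label{lem:ff}
Let $\Z$ be a proper stack over an $\m$-adically complete noetherian $R$-algebra. Then $\HOM_R(\Z,\Y)\to\varprojlim\HOM_R(\Z_n,\Y)$ is fully faithful.
\end{lemma}

\begin{proof}
The morphism $\Isom(f,g)\to\Z$ is representable, separated and of finite type. Its sections are the closed substacks mapping isomorphically to $\Z$. By (G), a formal section is the completion of a unique closed substack proper over $\Z$. The projection of this substack to $\Z$ is an isomorphism modulo every power of $\m$. It is therefore finite, and then an isomorphism.
\end{proof}

Now let $X$ be a normal integral proper $R$-scheme with function field $K$, and let $\hat f:\hat X\to\Y$ be a formal morphism.

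A \emph{chart} is an \'etale morphism $\Spf B\to\hat X$, landing in an affine open of $X$, such that $\Spec B_0\to\Y$ lifts to $U$. Charts cover $\hat X$. The ring $B$ is the completion of an \'etale algebra over an affine open of $X$, so it is excellent \cite{KS}. Hence $\Spec B\to X$ and all maps $B\to B'$ between charts are regular. In particular $B$ is normal. Let $K_B$ be its total ring of fractions.

Since $U\to\Y$ is smooth and $U$ is affine, a lift $\Spec B_0\to U$ extends to $\Spec B$. Thus $\hat f$ is induced on the chart by an object $f_B\in\Y(B)$. By Lemma \ref{lem:ff}, the $f_B$ are canonically compatible with maps of charts.

A \emph{meromorphic point} of a stack $\Z$ over $K$ is a compatible family of objects $z_B\in\Z(K_B)$, where $B$ runs through a covering sieve of charts. We allow the sieve to shrink. These points form a groupoid $\Z(\M)$. Those in the essential image of $\Z(K)$ are called \emph{rational}. The $f_B$ define a meromorphic point $z(\hat f)$ of $\Y_K$.

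Let $E_B$ be $K_B$-modules with $E_B\otimes K_{B'}=E_{B'}$. A family of $B$-submodules $\Lambda_B\subset E_B$ is \emph{compatible} if $\Lambda_B\otimes_BB'=\Lambda_{B'}$. By flatness, compatibility is preserved by intersection with another compatible family. It is also preserved by intersection with a family of $K_B$-submodules which commutes with $\otimes K_{B'}$. By \'etale descent and (G), a compatible family of finite modules comes from a coherent sheaf on $X$. It is a \emph{lattice} if moreover $\Lambda_B$ spans $E_B$.

\begin{lemma}\label{lem:mero}
Let $\Z$ be an algebraic stack of finite type over $K$, and let $z\in\Z(\M)$.
\begin{enumerate}
\item All $z_B$ factor through the residual gerbe of a single point of $\Z$, and this is a gerbe of finite type over $K$.
\item The functor $\Z(K)\to\Z(\M)$ is fully faithful. It is an equivalence if $\Z$ is an algebraic space.
\item Let $\V$ be a vector bundle on $\Z$ on which the stabilizers act faithfully. If $z^*\V$ has a lattice, then $z$ is rational.
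\end{enumerate}
\end{lemma}

\begin{proof}
First let $s$ be a meromorphic point of $\mathbb A^1_K$. The modules $\{(a,b)\in B^2:b=s_Ba\}$ are compatible, so they come from a coherent subsheaf of $O_X^2$. Its generic fibre is the graph of an element of $K$. Hence $s\in K$.

Since $X_0$ is connected and maps of charts are flat, all points of all $\Spec K_B$ have the same image in $|\Z|$. The residual gerbe there is of finite type over its residue field $\kappa\supset K$ \cite[11.3]{LM}. The maps $\kappa\to K_B$ are compatible, so $\kappa=K$. This proves (1) and the second part of (2). The first part of (2) follows by applying the second to the spaces $\Isom$.

In (3), the lattice comes from a coherent sheaf on $X$, so $z^*\V$ is trivial. Hence $z$ lifts to the frame bundle of $\V$, which is an algebraic space.
\end{proof}

The same proof works over a connected chart in place of $\hat X$. So for an abelian variety $A$ over $K$, the rule $B\mapsto A(K_B)$ defines a sheaf $A(\M)$ on $\hat X_\et$. We call meromorphic points of $BA$ \emph{meromorphic $A$-torsors}. Finitely many charts cover $\hat X$, and the groups $H^1(K_B,A)$ are torsion. Hence a multiple of any meromorphic $A$-torsor is locally trivial. Such a torsor therefore has a class in $H^1(\hat X_\et,A(\M))\otimes\Q$, which vanishes exactly when the torsor has finite order.

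We now define $o(\hat f)$. Let $\G$ be the residual gerbe of $z=z(\hat f)$. Rigidifying $\G$ along the identity component of its inertia gives a finite \'etale gerbe $\overline\G$. Choose a finite \'etale cover $\Spec K'\to\overline\G$. The direct image of the structure sheaf is a faithful vector bundle on $\overline\G$. Its pull-backs under the $z_B$ are finite \'etale $K_B$-algebras, and the integral closures of $B$ in them form a lattice. So the image of $z$ in $\overline\G$ is rational. Let $\G^c$ be the fibre of $\G\to\overline\G$ over this $K$-point. It is a gerbe with connected stabilizers, and $z$ lifts to $z^c\in\G^c(\M)$.

\begin{lemma}\label{lem:q}
There are an abelian variety $A$ over $K$ and a morphism $q:\G^c\to BA$ which is surjective with affine kernel on stabilizers.
\end{lemma}

\begin{proof}
The gerbe $\G^c$ is smooth over $K$, so it has a point over a finite separable extension $K'$. An abelian part $A'$ of the stabilizer gives a morphism $\G^c_{K'}\to BA'$. By adjunction we get $\G^c\to BA''$, where $A''=\Res_{K'/K}A'$. It has affine kernel on stabilizers. As $A''$ is commutative, the image of the stabilizers is a subgroup defined over $K$. After composing with multiplication by a suitable integer, this image is an abelian subvariety $A$. Now compose with a homomorphism $A''\to A$ whose restriction to $A$ is an isogeny.
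\end{proof}

We define $o(\hat f)$ to be the class of $q(z^c)$. The next theorem holds for every choice of $q$.

\begin{theorem}\label{thm:exist}
The following are equivalent:
\begin{enumerate}
\item $\hat f$ is algebraizable;
\item $o(\hat f)=0$;
\item $z(\hat f)$ is rational.
\end{enumerate}
\end{theorem}

If $\hat f$ is algebraizable, then $z$ is rational, and so is $z^c$ by Lemma \ref{lem:mero}(2). Since $H^1(K,A)$ is torsion, (1) implies (2). The rest of the proof has three steps.
\begin{description}
\item[Step 1:] Construct a lattice, and deduce (3) from (2).
\item[Step 2:] Assuming (3), algebraize \'etale locally in codimension one.
\item[Step 3:] Pass from codimension one to all points, and glue.
\end{description}

\subsection{Proof of Theorem \ref{thm:exist}: Step 1}

Put $U_B=U\times_\Y\Spec B$. This is a separated algebraic space, smooth, surjective and of finite type over $B$. A point of codimension one of $U_B$ is \emph{vertical} if it is not in $U_B\otimes K_B$.

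\begin{lemma}\label{lem:vertical}
Let $W_B\subset U_B\otimes K_B$ be dense open subspaces whose formation commutes with maps of charts. Let $\Gamma_B\subset\Gamma(W_B,O)$ consist of the functions without vertical poles. Then the family $\Gamma_B$ is compatible.
\end{lemma}

\begin{proof}
Remove from $U_B$ the closure of $(U_B\otimes K_B)\setminus W_B$. The remaining open subspace contains all vertical points. It is normal, so its ring of functions is $\Gamma_B$. Closures and global sections commute with flat base change.
\end{proof}

Suppose that $o(\hat f)=0$. After multiplying $q$ by a positive integer, $q(z^c)$ is trivial. Then $z^c$ lifts to a meromorphic point $z^a$ of
\[
 \G^a=\G^c\times_{BA}\Spec K .
\]
This is a gerbe with affine stabilizers. It has a faithful vector bundle $\V$, obtained by pushing forward one which exists over a finite extension of $K$.

Choose a trivialization of $\V$ over a dense open subscheme $W$ of the algebraic space $U\times_\Y\G^a$. The maps $z^a_B:\Spec K_B\to\G^a$ are flat, so the preimage $W_B$ of $W$ is dense in $U_B\otimes K_B$. The trivialization embeds $E_B=(z_B^a)^*\V$ in $\Gamma(W_B,O)^r$. The family
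\[
 \Lambda_B=E_B\cap\Gamma_B^r
\]
is compatible by Lemma \ref{lem:vertical}.

Choose a basis $E_B\cong K_B^r$. It differs from the trivialization by a matrix $M\in\mathrm{GL}_r(\Gamma(W_B,O))$. There is a non-zero-divisor $b\in B$ such that $bM$ and $bM^{-1}$ have no vertical poles. Since $U_B\to\Spec B$ is smooth and surjective and $B$ is normal, $K_B\cap\Gamma_B=B$. Therefore
\[
 bB^r\subset\Lambda_B\subset b^{-1}B^r ,
\]
and $\Lambda_B$ is a lattice. By Lemma \ref{lem:mero}(3), $z^a$ is rational, and hence so is $z$.

\subsection{Proof of Theorem \ref{thm:exist}: Step 2}

Suppose that $z$ is rational. We then have a dense open $X^\circ\subset X$, a morphism $g:X^\circ\to\Y$, and compatible isomorphisms $\phi_B:f_B\to g$ over the $K_B$.

Consider the complement in $\Spec B$ of the domain of definition of $\phi_B$, with its reduced structure. By (D) and the regularity of maps of charts, the ideals of these subschemes are compatible. So they come from a non-zero ideal of $O_X$. After shrinking $X^\circ$, each $\phi_B$ is defined on the whole preimage of $X^\circ$.

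Let $T$ be a reduced noetherian scheme flat over $X$. A \emph{model} over $T$ is a pair $(f,\phi)$, where $f\in\Y(T)$ and $\phi:f\to g$ is an isomorphism over the preimage of $X^\circ$. Between two models there is a tautological rational isomorphism. We call them \emph{equal} on its domain of definition. Models have no non-trivial automorphisms.

A model over $T$ is \emph{constant at} $t\in T$ if there are an \'etale $X$-scheme $X'$, a model over $X'$, and a point of $T\times_XX'$ above $t$ at which the two pull-backs are equal. This is an open condition on $t$. It is preserved by pull-back, and by (D) it descends along flat maps.

\begin{proposition}\label{prop:codim1}
The model $(f_B,\phi_B)$ is constant at every prime $\p\subset B$ of height one.
\end{proposition}

\begin{proof}
We may assume that $\p$ lies over a point $D\in X$ of codimension one. Put $O=O_{X,D}$ and $O'=B_\p$. These rings have a common uniformizer $\pi$.

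Let $\Spec L$ be a dense affine open of $U\times_{\Y,g}\Spec K$. Through $\phi_B$ it defines dense opens $W_B$, and hence rings $\Gamma_B\subset L\otimes_KK_B$. Let $\F$ be a coherent $O_X$-submodule of the constant sheaf $L$. The finite modules $\Gamma_B\cap(\F\otimes B)$ are compatible, so they come from a coherent subsheaf of $\F$. Taking stalks at $D$ and the union over all $\F$, we obtain an $O$-submodule $\Lambda\subset L$ with
\[
 \Lambda\otimes_OO'=\Lambda',\qquad\text{where }\Lambda'=\Gamma_B\otimes_BO'.
\]
By faithful flatness $\Lambda=\Lambda'\cap L$, so $\Lambda$ is a subalgebra.

Let $v_1,\dots,v_m$ be the generic points of the closed fibre of $U_B\otimes O'$. They lie in the schematic locus, as $U_B$ is separated \cite[0ADD]{SP}. We regard them as valuations on $L'=L\otimes_OO'$, with value $\infty$ on functions vanishing on the relevant component. Then $v_i(\pi)=1$, and $\Lambda'$ is defined in $L'$ by the inequalities $v_i\ge0$.

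Choose $v=v_i$ whose centre $\q\subset\Lambda'$ is minimal among the centres. Choose $c\in\Lambda'\setminus\q$ lying in every centre different from $\q$. Let $a\in L'$ satisfy $v(a)<\infty$, and let $e$ be the minimum of $v_j(a)$ over the $v_j$ with centre $\q$. For large $N$ we have $c^N\pi^{-e}a\in\Lambda'\setminus\q$. Thus $a$ is $\pi^e$ times a unit of $\Lambda'_\q$. Since $\Lambda'$ contains the idempotents of $L'$, it follows that $\Lambda'_\q$ is the local ring of $U_B$ at $v$.

Take finitely many $O'$-algebra generators for an integral affine neighbourhood of $v$, and write them as fractions in $\Lambda'_\q$. Choose a finitely generated $O$-subalgebra $\Sigma\subset\Lambda$ with $\Sigma[1/\pi]=L$, such that $\Sigma\otimes O'$ contains these numerators and denominators and the idempotents of $L'$. The local ring of $\Sigma\otimes O'$ at the centre of $v$ is again the local ring at $v$. Hence $\Spec(\Sigma\otimes O')$ and $U_B\otimes O'$ share an open neighbourhood $\Omega$ of $v$.

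In particular $\Spec\Sigma$ is smooth over $O$ along the image of $\Omega$. The separable closed points of a smooth scheme over a field are dense, and remain so after any field extension. By Hensel's lemma there is therefore an $O^\sh$-point $w$ of $\Spec\Sigma$ whose base change to $O'^{\sh}$ lands in $\Omega$.

The generic fibre of $w$ is a point $u\in U(\Frac O^\sh)$ together with an isomorphism between its image in $\Y$ and $g$. Over $O'^{\sh}$ this pair extends to a section of $U_B$. Since $U$ is affine and $O'^{\sh}\cap\Frac O^\sh=O^\sh$, we have $u\in U(O^\sh)$. So $u$ defines a model over $O^\sh$, and the section of $U_B$ identifies it with $(f_B,\phi_B)$ over $O'^{\sh}$. This model spreads out to an \'etale $X$-scheme.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}: Step 3}

\begin{proposition}\label{prop:all}
The model $(f_B,\phi_B)$ is constant at every point of $\Spec B_0$.
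\end{proposition}

\begin{proof}
Let $O'$ be the strict henselization of $B$ at such a point, and $O$ that of $X$ at its image. The map $O\to O'$ is regular and induces an isomorphism of residue fields. By Popescu's theorem, $O'$ is a filtered colimit of rings $C$, each the henselization of a smooth affine $O$-scheme $T$ at a rational point $t$ of the closed fibre. Our model descends to a model $(f,\phi)$ over some $T$.

We can arrange that this model is constant at every prime of $C$ of height at most one. Only the primes over the finitely many height one primes $D\subset O$ outside $X^\circ$ matter. The strictly henselian domain $O/D$ is geometrically unibranch, so $C/DC$ is a domain. Thus $DC$ is the only prime of height one over $D$. By Proposition \ref{prop:codim1}, the model over $O'$ is constant at a minimal prime of $DO'$. By a limit argument, for $C$ large it is constant at the image of that prime in $\Spec C$. By openness it is then constant at $DC$.

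Let $\psi$ be the tautological rational section of
\[
 I=\Isom(p_1^*f,p_2^*f)\longrightarrow T\times_OT ,
\]
and let $\delta:\Spec C\to T\times_OT$ be the diagonal map. If $\q\subset C$ has height at most one, then $\psi$ is defined at $\delta(\q)$. Indeed, \'etale locally at this point, $p_1^*f$ and $p_2^*f$ are pulled back from one model by the same map. Along $\delta$, the section $\psi$ is the identity wherever it is defined.

The completion of $\Spec C\times_OT$ along the graph of $\Spec C\to T$ has ring $C[[y]]$, with $y=(y_1,\dots,y_r)$. Since $C$ is strictly henselian, the identity $\Spec C\to I$ lifts to an affine scheme $I'$ \'etale over $I$. For each $\q$ as above, the restrictions of $\psi$ to $C_\q[y]/(y)^n$ lift uniquely to $I'$, extending this lift. We obtain homomorphisms
\[
 \Gamma(I',O_{I'})\longrightarrow C_\q[[y]]
\]
which agree in $(\Frac C)[[y]]$. As $C$ is normal, they factor through $C[[y]]$. This gives a section of $I$ over $C[[y]]$. It agrees with $\psi$ over $(\Frac C)[[y]]$, hence generically. The map $\Spec C[[y]]\to T\times_OT$ is flat, so $\psi$ is defined at $(t,t)$ by (D).

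Choose a section $s\in T(O)$ through $t$. The given map $\Spec O'\to T$ and $s$ define a map $\Spec O'\to T\times_OT$ landing in the domain of $\psi$. So over $O'$ our model equals the pull-back of the model $s^*(f,\phi)$ over $O$.
\end{proof}

Models over \'etale $X$-schemes form a sheaf of sets $\mathscr E$ on $X_\et$. Complete the \'etale neighbourhoods given by Proposition \ref{prop:all}. We get charts covering $\hat X$ on which $(f_B,\phi_B)$ is the pull-back of a local section of $\mathscr E$. By (D), the germs of these local sections along $X_0$ are uniquely determined. They therefore glue to a section of $\mathscr E|_{X_0}$.

By proper base change for sheaves of sets \cite[0A3S]{SP}, this section comes from a model $(f,\phi)$ over $X$. On each chart, $(f,\phi)$ and $(f_B,\phi_B)$ are equal near $\Spec B_0$, hence on all of $\Spec B$. These isomorphisms are unique, so they are compatible. Thus $f$ algebraizes $\hat f$, and Theorem \ref{thm:exist} is proved. \qed

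\medskip
We record the consequence which will produce non-algebraizable morphisms.

\begin{lemma}\label{lem:twist}
Let $X$ be a smooth connected proper scheme over an algebraically closed field $k$, with generic point $\eta$, and let $f:X\to\Y$ be a morphism over $k$. Let $N$ be a smooth commutative group scheme over $X$ with connected fibres, and $A$ an abelian scheme over $X$. Suppose given homomorphisms $N\to\Aut(f)$ and $N\to A$ such that the second is generically induced by an abelian part $\Aut(f_\eta)^0\to A_\eta$.

A formal $N$-torsor on $\hat X_{k[[t]]}$ defines a formal morphism $\hat X_{k[[t]]}\to B_XN\to\Y$. If this is algebraizable, then the induced formal $A$-torsor has finite order.
\end{lemma}

\begin{proof}
Here $\G^c=B\Aut(f_\eta)^0_K$, and $q(z^c)$ comes from the induced $A$-torsor. By Theorem \ref{thm:exist}, a multiple of this torsor has a meromorphic section. The charts are regular, so by (W) it has a section.
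\end{proof}

\section{Artin's criterion}

\subsection{Proper coverings}

We keep $R$, $\Y$ and $U$ as in Section \ref{sec:formal}. For related descent results for complexes, see \cite{HP}.

\begin{proposition}\label{prop:descent}
Let $p:\X'\to\X$ be a representable surjection of proper $R$-stacks. A formal morphism $\hat f:\hat\X\to\Y$ is algebraizable if its pull-back to $\hat\X'$ is.
\end{proposition}

\begin{proof}
Let $f':\X'\to\Y$ algebraize the pull-back.

\emph{Case 1: $p$ is a closed immersion with square-zero ideal $J$.} Put $E^i(M)=\Ext^i(Lf'^*L_{\Y/R},M)$. The obstruction to extending $f'$ to $\X$ lies in $E^1(J)$. If it vanishes, the isomorphism classes of extensions form a torsor under $E^0(J)$, and their automorphism group is $E^{-1}(J)$; see \cite[Theorem 2.1]{Ao} and \cite{Ol.def}.

Let $J^{(n)}$ be the image of $J$ in $O_{\X_n}$. The theorem on formal functions and the Artin--Rees lemma give $E^i(J)=\varprojlim E^i(J^{(n)})$. The reductions $f_n$ of $\hat f$ show that the obstruction vanishes, so an extension $f$ exists. The differences between $f|_{\X_n}$ and $f_n$ form an element of $E^0(J)$. After correcting $f$ by it, $f|_{\X_n}$ and $f_n$ are isomorphic extensions for all $n$. The isomorphisms form torsors under the finite length modules $E^{-1}(J^{(n)})$, so they can be chosen compatibly.

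\emph{Case 2: $O_\X$ is the equalizer of the two maps from $p_*O_{\X'}$ to the direct image of $O_{\X'\times_\X\X'}$.} This condition is stable under flat base change. Let $T$ be a noetherian scheme flat over $\X$, and put $T'=T\times_\X\X'$. For a separated algebraic space $I$ of finite type over $T$, the sequence
\begin{equation}\label{eq:equalizer}
 I(T)\longrightarrow I(T')\rightrightarrows I(T'\times_TT')
\end{equation}
is exact. Indeed, the first map is injective since $T'\to T$ is schematically dominant. If a section over $T'$ is equalized, its schematic image in $I$ is proper over $T$ with one-point geometric fibres. This image is finite over $T$, and for affine $I$ exactness is the hypothesis.

Applying this to the spaces $\Isom$, we see that $\Y(T)$ embeds fully faithfully in the groupoid of descent data for $T'\to T$. So effectivity of a descent datum for $p$ is a smooth-local question on $\X$.

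By Lemma \ref{lem:ff}, $\hat f$ provides a descent datum on $f'$. Let $T$ be affine and smooth over $\X$, such that $T_0\to\Y$ lifts to $U$. Let $B$ be its $\m$-adic completion. As before, $\hat f$ gives an object $f_B\in\Y(B)$. By Lemma \ref{lem:ff} over $B$, this object solves the descent problem over $B$. By Popescu's theorem, the problem has a solution over a smooth $T$-scheme whose image contains $T_0$. These schemes cover $\X$, since $\X$ is proper. So $f'$ descends to $f:\X\to\Y$. The two solutions $f|_B$ and $f_B$ are uniquely isomorphic, so $f$ algebraizes $\hat f$.

\emph{The general case.} By noetherian induction and Case 1, we may assume that $\X$ is reduced and that $\hat f$ is algebraizable on every smaller closed substack. Let $\mathscr B$ be the equalizer in Case 2, and let $\X''=\Spec_\X\mathscr B$. Case 2 applies to $\X'\to\X''$, so $\hat f$ is algebraizable on $\X''$. The inclusion $O_\X\subset\mathscr B$ is an equality on the dense open over which $p$ is flat. Its conductor therefore defines a nowhere dense closed substack $\Z$. Now Case 2 applies to $\X''\sqcup\Z\to\X$.
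\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $\H$ is algebraic. Then formal objects of $\H\times_SR$ over $R$ are effective \cite[07X8]{SP}, and (2) follows from Theorem \ref{thm:exist}.

For the converse we may assume that $S$ is affine. We may also assume that $\Y$ is quasi-compact, since the quasi-compact opens of $\Y$ give an open cover of $\H$. We use Hall's form of Artin's criterion \cite[Theorem A]{Ha1}. It says that $\H$ is algebraic provided that:
\begin{enumerate}
\item[(i)] it is a limit-preserving stack for the \'etale topology;
\item[(ii)] it takes fibre products $A'\times_AB$ of rings, with $A'\to A$ a nilpotent surjection, to fibre products of groupoids;
\item[(iii)] its automorphism and deformation functors are coherent, and it has a coherent obstruction theory;
\item[(iv)] $\H(R)\to\varprojlim\H(R_n)$ is an equivalence for every complete noetherian local $R$ with residue field of finite type over $S$.
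\end{enumerate}

Conditions (i)--(iii) are known and do not involve the stabilizers; they are checked as in the proof of \cite[Theorem 1.2]{HR}. They are stable under base change, so one may take $S$ of finite type over $\mathbb Z$. For (i) see \cite[3.2]{Ao}. Condition (ii) holds because $\X$ is flat, so that $\X_{A'\times_AB}$ is a pushout \cite[Appendix A]{Ha1}. At $f:\X_T\to\Y$, the functors in (iii) are
\[
 M\longmapsto\Ext^i(Lf^*L_{\Y/S},O_{\X_T}\otimes M),\qquad i=-1,0,1,
\]
and these are coherent by \cite{Ha2}.

The functor in (iv) is fully faithful by Lemma \ref{lem:ff}. By \cite[1.1]{Ol.proper} and normalization, $\X_R$ is covered by finitely many normal integral proper $R$-schemes $Z$. Suppose that $o(\hat f|_{\hat Z})=0$ for the members of one such family. Then $\hat f$ is algebraizable by Theorem \ref{thm:exist} and Proposition \ref{prop:descent}. \qed

\section{Application: smooth sources in characteristic zero}

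In this section all schemes are over $\Q$. We fix a prime $\ell$.

\subsection{Abelian parts in families}

\begin{lemma}\label{lem:theta}
Let $(O,\mathfrak n)$ be a complete noetherian local domain with algebraically closed residue field $k$ and fraction field $F$. Let $y\in\Y(O)$ and $G=\Aut(y)$. Let $A$ and $A'$ be abelian parts of $G_k$ and $G_F$. Then $\dim A\le\dim A'$. If equality holds, then $G(O)$ has a subgroup $\Theta\cong(\Q_\ell/\mathbb Z_\ell)^r$ which maps onto both $A(k)[\ell^\infty]$ and $A'(\overline F)[\ell^\infty]$.
\end{lemma}

\begin{proof}
Choose a coefficient field. Let $G^{(n)}$ be the Weil restriction to $k$ of $G\otimes O/\mathfrak n^{n+1}$, and let $N^{(n)}$ be its anti-affine part. The kernel of $G^{(n+1)}\to G^{(n)}$ is a vector group.

The obstruction to lifting an automorphism to the next order is functorial. So it is a morphism from $G^{(n)}$ to the affine space of the vector space $\Ext^0(Ly_k^*L_{\Y_O/O},\mathfrak n^{n+1}/\mathfrak n^{n+2})$. It vanishes at the identity, hence on $N^{(n)}$. It follows that $N^{(n+1)}\to N^{(n)}$ is surjective. Its kernel is a vector group, so it is bijective on torsion points. Thus $N^{(0)}(k)[\ell^\infty]$ lifts to a subgroup $\Theta$ of $G(O)=\varprojlim G^{(n)}(k)$. This subgroup maps onto $A(k)[\ell^\infty]$. Being divisible, it lies in $G_F^0(F)$.

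Let $L$ be the affine kernel of $G^0_F\to A'$, and let $\Theta'$ be the divisible part of $\Theta\cap L(F)$. Choose a discrete valuation ring $V$ of $F$ dominating $O$. The closure of $L$ in $G_V$ is flat and separated with affine generic fibre, so it is affine \cite[2.3.1 and 4.B]{An}. Hence $\Theta'$ specializes into an affine subgroup, and its image in $A$ is zero. So the image of $\Theta$ in $A'(F)$ has corank at least $2\dim A$. Both assertions follow.
\end{proof}

If $\Y$ is separated, the abelian rank of a stabilizer is its dimension, which cannot decrease under specialization. By the lemma it is then locally constant.

\begin{proposition}\label{prop:good}
Suppose that the stabilizers of $\Y$ have locally constant abelian rank. Let $R$ be a complete normal local domain with residue field $k$. Let $X$ be smooth and proper over $R$ with geometrically connected fibres, and let $\hat f:\hat X\to\Y$ be a formal morphism.
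\begin{enumerate}
\item The abelian variety $A$ of Lemma \ref{lem:q} extends to an abelian scheme $\A$ over $X$. When $R=k$ we denote it by $A_f$.
\item For some field extension $k'/k$, the pull-backs of $\A$ and $A_{f_0}$ to $X_{k'}$ are isogenous.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $O$ be the completed strict henselization of $X$ at a closed point. It receives a map from a chart. By Lemma \ref{lem:theta}, all $\ell$-power torsion of $A$ is rational over $\Frac O$. So the Tate module of $A$ is unramified on $X$. Over a normal base of characteristic zero, this implies that $A$ extends to an abelian scheme \cite[Corollaire 4.2]{Gr}.

(2) We may assume that $R$ is not a field. Choose a complete discrete valuation ring $R'\supset R$ dominating $R$, with residue field $k'$. Let $V$ be the completed local ring of $X_{R'}$ at the generic point $\eta$ of $X_{k'}$. By \'etale descent from the charts, $\hat f$ gives an object $y\in\Y(V)$ whose generic stabilizer has abelian part $A\otimes\Frac V$.

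Let $G'\subset\Aut(y)$ be the closure of the identity component of the generic fibre. It is smooth over $V$, so it maps to $\A_V$ by the N\'eron property. Apply Lemma \ref{lem:theta} over the completed strict henselization of $V$. The group $\Theta$ consists of sections of $G'$. Hence $(G'_\eta)^0$ surjects onto both $\A_\eta$ and $(A_{f_0})_\eta$. The second surjection has affine kernel, and the two targets have the same dimension. So both are abelian parts of $G'_\eta$, and they are isogenous. The isogeny extends over $X_{k'}$ by (W).
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

Assume \eqref{eq:van}. By Theorem \ref{thm:main}, we may replace $R$ by normal domains finite over it whose spectra cover $\Spec R$, and $X_R$ by its connected components. This puts us in the situation of Proposition \ref{prop:good}. We may assume that $R$ is not a field. Isogenies induce isomorphisms on Lie algebras, so
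\[
 H^1(X_0,\mathfrak a|_{X_0})=0,\qquad\text{where }\mathfrak a=\Lie\A .
\]
We show that the whole group $H^1(\hat X_\et,A(\M))$ is torsion.

Choose a resolution $S'\to\Spec R$ whose reduced closed fibre $E$ is a strict normal crossings divisor \cite{Te}. Let $J$ be the ideal of $E$. Then $H^0(S',J)=\m$. For a chart $B$, the scheme $S'_B$ is regular and birational to $\Spec B$. Hence $A(K_B)=\A(S'_B)$ by (W).

By (G), these sections can be computed on the formal completion of $S'_B$. There the exponential identifies $J\otimes\mathfrak a$ with the sheaf of sections of $\A$ vanishing on $E_{B_0}=E\times_k\Spec B_0$. Formal functions and flat base change give an exact sequence
\[
 0\to\m\otimes_R\mathfrak a(B)\to A(K_B)\to\A(E_{B_0})
 \xrightarrow{\ \partial\ }H^1(S',J)\otimes_R\mathfrak a(B).
\]
Let $\N(B)=\ker\partial$. This defines a sheaf on $(X_0)_\et$.

Let $\Spf B'\subset\Spf B$ be a dense open. A section of $\A$ over $E_{B'_0}$ extends over each component of $E_{B_0}$ by (W). The extensions agree on intersections by density, so they glue by \eqref{eq:equalizer}. Thus $\A(E_{B_0})=\A(E_{B'_0})$. Moreover, $M\otimes_R\mathfrak a(B)\to M\otimes_R\mathfrak a(B')$ is injective for every finite $R$-module $M$, as one sees on the $\m$-adic graded pieces. Therefore $\N(B)=\N(B')$.

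It follows that $\N=j_*j^*\N$, where $j$ is the inclusion of the generic point of $X_0$. So $H^1(X_0,\N)$ embeds in a Galois cohomology group and is torsion. By d\'evissage and formal functions, $H^1(\hat X,\m\otimes\mathfrak a)=0$. Hence $H^1(\hat X_\et,A(\M))$ is torsion, and $\H$ is algebraic.

Next suppose that $\Y$ is separated and that $0\ne\xi\in H^1(X_k,\Lie A_f)$. We may take $A_f$ to be generically the identity component of $\Aut(f)$. The space $\Aut(f)$ is proper over $X_k$, and its fibres contain no rational curves. So the rational map from $A_f$ to $\Aut(f)$ is everywhere defined. Indeed, it can be resolved by blowing up smooth centres, and the fibres of the resolution are contracted because they are connected by rational curves. The formal $A_f$-torsor $\exp(t\xi)$ over $k[[t]]$ has infinite order already modulo $t^2$. By Lemma \ref{lem:twist}, $\H$ is not algebraic.

Finally suppose that $X_k$ is connected with finite fundamental group, and let $X'$ be its universal cover. All torsion of $A_f$ is rational over $X'$. By the Lang--N\'eron theorem, $A_f$ becomes isogenous to a constant abelian scheme there, so $\Lie A_f$ becomes trivial. We have $H^1(X',O)=0$, and $H^1(X_k,\Lie A_f)$ is a direct summand of $H^1(X',\Lie A_f)$. This gives \eqref{eq:van}. \qed

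\section{Application: sources over a field}

Let $k$, $X$ and $P$ be as in Theorem \ref{thm:field}. Fix a surjection $\tilde X\to X$ from a smooth projective scheme \cite{dJ}.

\subsection{Formal torsors under an abelian variety}

Let $R$ be a complete noetherian local $k$-algebra with residue field $k$, and $A$ an abelian variety over $k$. Put
\[
 V_n=\ker(\Res_{R_n/k}A_{R_n}\to A),\qquad \Phi(X,A)=\varprojlim H^1(X,V_n).
\]
The group $V_n$ is smooth, connected and unipotent, and depends only on the formal group of $A$. Since $k\to R_n$ splits the reduction map,
\[
 H^1(X_{R_n},A)=H^1(X,A)\oplus H^1(X,V_n).
\]
The maps $V_{n+1}(X)\to V_n(X)$ are surjective. So $\Phi(X,A)$ is the group of formal $A$-torsors on $\hat X_R$ which are trivial on $X$.

\begin{lemma}\label{lem:pic}
The group $\Phi(P^\vee,A)$ is an additive functor of each of the abelian varieties $P$ and $A$. The image of $\Phi(X,A)_\Q\to\Phi(\tilde X,A)_\Q$ is isomorphic to $\Phi(P^\vee,A)_\Q$.
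\end{lemma}

\begin{proof}
We first find an additive functor $F$ on commutative algebraic groups, depending only on the formal group, such that $\Phi(X,A)=F(\Pic^0_X)$ naturally in $X$. In characteristic zero we take $F(G)=\Lie G\otimes\Lie A\otimes\m$.

In characteristic $p$ we only need this for reduced $X$. Indeed, the kernel of the map from $V_n(O_X)$ to $V_n(O_{X_{\mathrm{red}}})$ is killed by a power of $p$ independent of $n$, and the same holds for the sheaf of units. So passing to $X_{\mathrm{red}}$ changes neither $\Phi(X,A)_\Q$ nor the isogeny class of $P$.

Every torsor on $X$ under a commutative unipotent group $V$ reduces to a finite subgroup. To see this, suppose that $\dim V>0$ and choose a surjection $V\to\mathbb G_a$. The induced class in the finite-dimensional space $H^1(X,O_X)$ is killed by a non-zero additive polynomial. So the torsor reduces to a subgroup of smaller dimension.

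For $N\subset V_n$ finite and $X$ reduced, $H^1(X,N)\to H^1(X,V_n)$ is injective, since maps from $X$ to the affine group $V_n/N$ are locally constant. Also $H^1(X,N)=\Hom(N^D,\Pic_X)$ by \cite[6.2.1]{Ra2}, and the Cartier dual $N^D$ is infinitesimal. So we may take
\[
 F(G)=\varprojlim_n\ \varinjlim_{N\subset V_n}\Hom(N^D,G).
\]
This proves the additivity in $P$. Additivity in $A$ is clear.

The map $\Pic^0_X\to\Pic^0_{\tilde X}$ has affine kernel \cite[XII 1.5]{SGA6} and proper target. After tensoring homomorphisms with $\Q$, it is therefore the projection $\Pic^0_X\to P$ followed by a split monomorphism. It remains to see that $F(\Pic^0_X)_\Q\to F(P)_\Q$ is surjective. This holds because the projection has a section on formal groups, up to multiplication by a non-zero integer. In characteristic zero that is clear. In characteristic $p$ it follows from the Dieudonn\'e--Manin theorem, applied to the anti-affine part of $\Pic^0_X$.
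\end{proof}

\begin{lemma}\label{lem:slopes}
Let $P$ and $A$ be non-zero. If $k$ has positive characteristic and both are supersingular, then $\Phi(P^\vee,A)_\Q=0$ for every $R$. In all other cases $\Phi(P^\vee,A)_\Q\ne0$ for $R=k[[t]]$.
\end{lemma}

\begin{proof}
The case of characteristic zero is clear from the formula for $F$. Let the characteristic be $p>0$.

Choose a supersingular elliptic curve $E$ over a field with $p^{2a}$ elements whose Frobenius endomorphism is $[p^a]$. Every supersingular abelian variety over $k$ is isogenous to a power of $E_k$ \cite[4.2]{Oo}. So for the first assertion we may assume $P=A=E_k$.

Let $\sigma$ be the endomorphism of $H^1(E_{R_n},E)$ induced by the $p^{2a}$-th power map of $R_n$. It preserves $H^1(E_k,V_n)$. It is nilpotent there, since a high power of Frobenius on $R_n$ factors through $k$.

Pulling back an $E$-torsor by the absolute $p^{2a}$-Frobenius of $E_{R_n}$ is the same as pushing it out by the Frobenius endomorphism of $E$. Hence $[p^a]^*\sigma x=p^ax$ for $x\in H^1(E_k,V_n)$. The proof of Lemma \ref{lem:pic} shows that $[p^a]^*=p^a$ on this group. So $p^ax$ is fixed by $\sigma$, and it is zero. Thus $p^a$ kills $\Phi(E_k,E_k)$.

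Now suppose that $P$ or $A$ is not supersingular, and let $R=k[[t]]$. Put $Z=P^\vee\times A^\vee$, with first projection $\pi$. The smallest slope of a non-zero abelian variety is at most $1/2$, with equality only in the supersingular case. By the K\"unneth formula, there are classes in $H^1_{\mathrm{cris}}(P^\vee)$ and $H^1_{\mathrm{cris}}(A^\vee)$ whose product is non-zero and of pure slope less than $1$.

The ring homomorphism $H^*_{\mathrm{cris}}(Z)_\Q\to H^*(Z,WO)_\Q$ is injective on the part of slopes less than $1$ \cite[II 3.5]{Il}. So there are $\alpha\in H^1(P^\vee,WO)$ and $\beta\in H^1(A^\vee,WO)$ whose product has infinite order in $H^2(Z,WO)=\varprojlim H^2(Z,W_mO)$.

Let $c_m\in H^2(Z,W_mO)$ be the image of this product. It vanishes locally on $P^\vee$, because $\alpha$ does. By the Leray spectral sequence it defines a class
\[
 \bar c_m\in H^1(P^\vee,R^1\pi_*W_mO).
\]
If $d\bar c_m=0$ for an integer $d$, then $dc_m$ is pulled back from $P^\vee$. Restricting to $P^\vee\times\{0\}$ then shows that $dc_m=0$. Hence the system $(\bar c_m)$ has infinite order.

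For $n=p^{m-1}$, the Artin--Hasse exponential makes $W_mO$ a direct summand of the multiplicative group $1+tO[t]/(t^{n+1})$, compatibly in $m$. Since $\Pic^0_{A^\vee}=A$, the sheaf $R^1\pi_*$ of this group is $V_n$. So $(\bar c_m)$ is an element of infinite order in $\Phi(P^\vee,A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}

Suppose that (a), (b) and (c) all fail. After enlarging $k$, there is a point $y\in\Y(k)$ whose stabilizer has an abelian part $A$ such that $(P,A)$ falls in the second case of Lemma \ref{lem:slopes}. Take $R=k[[t]]$. By Lemma \ref{lem:pic}, some element of $\Phi(X,A)$ has infinite order on a component of $\tilde X$.

Let $N$ be the anti-affine part of $\Aut(y)$. As in the proof of Lemma \ref{lem:pic}, the surjection $N\to A$ has a section on formal groups up to a non-zero integer. So a non-zero multiple of our element lifts to a formal $N$-torsor on $\hat X_R$. By Lemma \ref{lem:twist}, the resulting formal morphism $\hat X_R\to BN\to\Y$ is not algebraizable on $\tilde X_R$. Hence $\H$ is not algebraic.

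Conversely, in case (a) Theorem \ref{thm:main} applies directly. Assume (b) or (c), and let $h:\Y\to BA$ classify the torsor $\Z\to\Y$. On stabilizers, $h$ has affine kernel. By Theorem \ref{thm:main}, it suffices to treat a normal domain $R$ with residue field $k$, a formal morphism $\hat f:\hat X_R\to\Y$, and a component $Z$ of $\tilde X_R$.

Consider the gerbe $\G^c$ of $\hat f|_{\hat Z}$. The reduced image of its geometric stabilizer in $A$ is an abelian subvariety. It comes from a subvariety $A'\subset A$ over $k$, because $k$ is algebraically closed. This $A'$ is isogenous to the abelian part of the stabilizer, so it is supersingular in case (c).

Choose $\rho:A\to A'$ restricting to an isogeny on $A'$. We may take $q=B\rho\circ h$. Then $o(\hat f|_{\hat Z})$ comes from the formal $A'$-torsor $B\rho\circ h\circ\hat f$ on $\hat X_R$. This torsor is the sum of a torsor pulled back from $X$ and an element of $\Phi(X,A')$. On $\tilde X$, the first has finite order by (W). The second has finite order by Lemmas \ref{lem:pic} and \ref{lem:slopes}. So $o(\hat f|_{\hat Z})=0$.

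For a quotient $\Y=[W/G]$, with $G$ smooth and connected, take $\Z=[W/L]$, where $L$ is the kernel of an abelian part of $G$. \qed

\begin{remark}
For an elliptic curve $E$ over $k$, the stack $\HOMs(E,BE)$ is algebraic exactly when $E$ is supersingular. In that case it is not quasi-separated, since the automorphism group of the trivial torsor is $E\times\mathrm{End}(E)$. So quasi-separation, which is discussed in \cite[\S4]{Ao} and holds for affine stabilizers \cite{HR}, cannot be added to the conclusion of Theorem \ref{thm:main}.
\end{remark}

\section{A remark on degenerating stabilizers}\label{sec:remark}

The following example is a formal analogue of the Hopf surface.

\begin{proposition}
Let $S=\Spec\mathbb C[[t]]$, and let $G$ be the N\'eron model of the Tate curve with parameter $t$. Then $\HOMs(\mathbb P^1_S,BG)$ is not algebraic, although both of its fibres over $S$ are algebraic and \eqref{eq:van} holds.
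\end{proposition}

\begin{proof}
Each fibre of $BG$ has constant abelian rank, and $\mathbb P^1$ is simply connected. So the last two assertions follow from Theorem \ref{thm:zero}.

The $t$-adic completion of $G$ is that of $\mathbb G_m$. Thus $O(1)$ defines a formal $G$-torsor on $\mathbb P^1_S$, and hence a formal morphism $\hat f$ to $BG$. If $o(\hat f)=0$, then the $G$-torsor given by $O(d)$ has a meromorphic section for some $d>0$. For every chart $B$ we have $G(K_B)=G(B)$, by (W), Popescu's theorem and the N\'eron property. So this meromorphic section is a section, and $O(d)$ is trivial on $\mathbb P^1_{\mathbb C}$. This is a contradiction, so Theorem \ref{thm:main} shows that the stack is not algebraic.
\end{proof}

\end{document}
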